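\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\ave}[1]{\langle #1\rangle}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
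\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title[Multilinear singular integrals on UMD spaces]{Multilinear singular integrals on UMD spaces with an arbitrary product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the bounded multilinear forms on UMD spaces along which all multilinear Calder\'on--Zygmund operators have bounded extensions. The condition is an inequality for triangular sums of finite sequences of vectors. It implies sparse bounds for all operators with Dini continuous kernels, and it follows from the boundedness of a single Riesz transform. It holds for the UMD H\"older tuples of Di Plinio, Li, Martikainen and Vuorinen, but fails for an explicit four-linear form on $\ell^4$. Thus UMD alone does not suffice for trilinear operators. We also determine the tuples of infinite-dimensional UMD spaces on which every bounded form satisfies the condition: the reciprocals of any four of their cotype indices must add up to more than one.
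\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Burkholder \cite{Bu} and Bourgain \cite{Bo}, the Hilbert transform is bounded on $L^p(\R;X)$, $1<p<\infty$, exactly when $X$ is a UMD space. Figiel \cite{Fi} showed that the same class of spaces serves for all linear Calder\'on--Zygmund operators (CZOs). In the linear theory, therefore, one condition is sufficient for all operators and necessary for a single one.

This article gives a result of the same kind for $n$-linear CZOs, whose scalar theory is due to Coifman--Meyer \cite{CM} and Grafakos--Torres \cite{GT}. Here the spaces alone do not determine the problem, since vectors have to be multiplied. Put $m=n+1$, let $X_1,\dots,X_m$ be complex UMD spaces, and let
\[
\Pi\colon X_1\times\dots\times X_m\to\C
\]
be a bounded $m$-linear form, that is, a bounded $n$-fold product with values in $X_m^*$. The extension of an $n$-linear CZO $T$ along $\Pi$ is the $m$-linear form on $\prod_j (L^\infty_c(\R^d)\otimes X_j)$ given by
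\[
\Lambda_T(\phi_1x_1,\dots,\phi_mx_m)=\ave{T(\phi_1,\dots,\phi_n),\phi_m}\,\Pi(x_1,\dots,x_m).
\]
We write $T_\Pi$ for the associated $X_m^*$-valued $n$-linear operator, and ask for which $\Pi$ these extensions are bounded.

Di Plinio and Ou \cite{DO} treated bilinear multipliers under an assumption on the Rademacher maximal function (RMF). Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV1} then showed that for $n=2$ every $\Pi$ will do. Their main theorem covers all $n$ when the spaces form a \emph{UMD H\"older tuple}. This means that $\Pi(x)=\tau(x_1\cdots x_m)$ for a trace $\tau$ on an associative algebra, and that a family of auxiliary spaces attached to the partial products consists of UMD spaces. Non-commutative $L^p$ spaces with H\"older exponents are the main example. The last remark of \cite[Section 4]{DLMV1} explains why the proof needs such a structure for $n\ge3$, but does not decide whether the result does.

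Later work went in three directions. Operator-valued kernels are treated in \cite{DLMV2}, with a multilinear RMF assumption for $n\ge3$. Lorist and Nieraeth \cite{LN} handle the pointwise product of function spaces, including some that are not UMD. Airta, Martikainen and Vuorinen \cite{AMV} keep the UMD H\"older tuples and allow kernels whose modulus of continuity satisfies
\begin{equation}\label{e:logdini}
\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^{\alpha}\frac{\ud t}{t}<\infty,\qquad
\alpha=\max\Big(\frac{n}{n+1},\frac1{q_1'},\dots,\frac1{q_m'}\Big),
\end{equation}
where $X_j$ has cotype $q_j$. For $n\ge3$ all of these results give sufficient conditions. We give a necessary and sufficient one for scalar kernels and UMD spaces, and we take $\alpha=0$.

\subsection{Main results}
The condition is easiest to read for $n=3$. Write $\|(x_k)\|_{\Rad}=(\E|\sum_k\eps_kx_k|^2)^{1/2}$, where the $\eps_k$ are independent random signs. A four-linear form is \emph{triangular} if
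\[
\Big|\sum_{k<l}\Pi(a_k,b_k,c_l,d_l)\Big|\le C\,\|(a_k)\|_{\Rad}\|(b_k)\|_{\Rad}\|(c_k)\|_{\Rad}\|(d_k)\|_{\Rad}
\]
for all finite sequences, and the same holds with $\Pi(a_k,b_l,c_k,d_l)$ and with $\Pi(a_k,b_l,c_l,d_k)$. For general $n$ one groups some of the variables into pairs, freezes the others, and requires the index of the first pair to be smaller than those of the remaining pairs; see Definition \ref{d:tri}. The best constant is denoted by $[\Pi]$. For $n\le2$ there is room for only one pair, and $[\Pi]=\|\Pi\|$.

Our test operator is the $n$-linear Riesz transform $\calR$ with symbol
\begin{equation}\label{e:riesz}
\sigma(\xi)=\frac{(\xi_1+2\xi_2+\dots+n\xi_n)\cdot e_1}{|\xi|},\qquad \xi=(\xi_1,\dots,\xi_n)\in(\R^d)^n,
\end{equation}
where $e_1$ is the first coordinate vector. A \emph{H\"older tuple of exponents} consists of $p_1,\dots,p_m\in(1,\infty)$ with $\sum_j1/p_j=1$.

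\begin{thm}\label{t:main}
Let $n,d\ge1$, and let $\Pi$ be a bounded $m$-linear form on the UMD spaces $X_1,\dots,X_m$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Pi$ is triangular.
\item[(ii)] Every $n$-linear CZO $T$ on $\R^d$ with a Dini continuous kernel satisfies the sparse bound
\begin{equation}\label{e:sparse}
|\Lambda_T(f_1,\dots,f_m)|\le C\int_{\R^d}\sup_{Q\ni x}\prod_{j=1}^m\Big(\frac1{|Q|}\int_Q|f_j|_{X_j}\Big)\ud x
\end{equation}
for $f_j\in L^\infty_c\otimes X_j$, the supremum being over cubes.
\item[(iii)] For some H\"older tuple of exponents, $|\Lambda_\calR(f_1,\dots,f_m)|\le C\prod_j\|f_j\|_{L^{p_j}(X_j)}$.
\end{enumerate}
One can take $C\lesssim[\Pi]$ in \textup{(ii)}, and the best constant in \textup{(iii)} is comparable to $[\Pi]$. Under these conditions
\begin{equation}\label{e:range}
\begin{split}
\|T_\Pi(f_1,\dots,f_n)\|_{L^p(X_m^*)}&\lesssim[\Pi]\prod_{j=1}^n\|f_j\|_{L^{p_j}(X_j)},\\
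\|T_\Pi(f_1,\dots,f_n)\|_{L^{1/n,\infty}(X_m^*)}&\lesssim[\Pi]\prod_{j=1}^n\|f_j\|_{L^{1}(X_j)},
\end{split}
\end{equation}
whenever $1<p_j\le\infty$ and $1/p=\sum_{j=1}^n1/p_j>0$.
\end{thm}

The form of a UMD H\"older tuple is triangular (Example \ref{x:holder}). Hence Theorem \ref{t:main} contains the main theorem of \cite{DLMV1} and its refinement in \cite{AMV}. On the other hand, the bounded form
\begin{equation}\label{e:counter}
\Pi(a,b,c,d)=\sum_{s\ne t}\frac{a(s)b(s)c(t)d(t)}{t-s},\qquad a,b,c,d\in\ell^4(\Z),
\end{equation}
is not triangular (Example \ref{x:counter}). So the bilinear theorem of \cite{DLMV1} for arbitrary products has no trilinear analogue, even on $\ell^4$.

The second theorem says exactly when no assumption on the product is needed. Let $q(X)$ be the infimum of those $q\ge2$ for which $X$ has cotype $q$.

\begin{thm}\label{t:cotype}
Let $n\ge3$ and let $X_1,\dots,X_m$ be infinite-dimensional UMD spaces. The conditions of Theorem \ref{t:main} hold for every bounded $m$-linear form on $X_1\times\dots\times X_m$ if and only if
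\begin{equation}\label{e:four}
\sum_{j\in A}\frac1{q(X_j)}>1\qquad\text{for every }A\subset\{1,\dots,m\}\text{ with }\#A=4.
\end{equation}
\end{thm}

Only four spaces at a time enter, however large $n$ is. An infinite-dimensional non-commutative $L^r$ space, $1<r<\infty$, is UMD with $q(L^r)=\max(2,r)$; see \cite{PX}. This gives the following corollary, in which the algebras are unrelated and the exponents satisfy no H\"older relation.

\begin{cor}
Let $n\ge3$ and $X_j=L^{r_j}(\calM_j)$, where $1<r_j<\infty$ and the $\calM_j$ are infinite-dimensional semifinite von Neumann algebras. All $n$-linear CZOs extend boundedly along all bounded forms on $X_1\times\dots\times X_m$ if and only if $\sum_{j\in A}1/\max(2,r_j)>1$ whenever $\#A=4$. If all $r_j$ equal $r$, the condition is $r<4$.
\end{cor}

\subsection{Proof techniques and novelties}
The difficulty is already present in the model form
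\[
\sum_g\int\Pi(u_g,v_g,E_gf_3,E_gf_4),
\]
where the $E_g$ are conditional expectations and $u_g,v_g$ are adapted. In \cite{DLMV1} the expectations are removed one at a time by Stein's inequality, which needs a UMD space of partial products at every step. We remove them all at once by an identity. In the present case it reads
\[
E_gf_3\otimes E_gf_4=E_g\Big[f_3\otimes f_4-\sum_{l>g}(E_l-E_{l-1})f_3\otimes(E_l-E_{l-1})f_4\Big].
\]
The outer $E_g$ disappears on integration, and what remains at each point is a triangular sum. For more factors the identity is read off from the exponential formula of Dol\'eans-Dade \cite{DD}.

The reduction to model forms starts from the telescoping of \cite{Fi,BCR} and uses random lattices as in \cite{NTV,Hy,GH,AMV}. To remove the logarithm from \eqref{e:logdini}, we add up all complexities between $2^{\nu-1}$ and $2^\nu$ before estimating; a similar grouping is used for rough kernels in \cite{HRT}. This requires a bound for paraproducts that restart at regular intervals of scales, Lemma \ref{l:restart}. The recent preprint of Li \cite{Li} on the $T1$ theorem under Dini regularity suggested that $\alpha=0$ should be attainable. We do not use its results, and we claim no priority for the Dini regularity or for the grouping in the linear case.

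Necessity is proved by testing on lacunary frequencies. The positive half of Theorem \ref{t:cotype} is a bisection argument in the manner of Young \cite{Yo} and Christ--Kiselev \cite{CK}. The negative half combines the Maurey--Pisier theorem \cite{MP} with the unboundedness of the triangular truncation of the Hilbert matrix, as in Kwapie\'n--Pe\l czy\'nski \cite{KP}.

\section{Definitions and preliminaries}

\subsection{Vinogradov notation}
The constants implicit in $\lesssim$ and $\sim$ may depend on $n$, $d$, the exponents, the spaces and the operator $T$, but never on $\Pi$. We put $\calJ_m=\{1,\dots,m\}$ and write $|\cdot|$ for the norm of a vector. When the arguments of $\Pi$ are listed in groups, each goes to the slot given by its index. In particular, $\Pi^j(v;w)$ has $w$ in slot $j$ and $v_i$ in the slots $i\ne j$. Unless stated otherwise, $f_j\in L^\infty_c\otimes X_j$.

\subsection{Dyadic notation}
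For $\theta\in(\{0,1\}^d)^\Z$, the lattice $\calD=\bigcup_{g\in\Z}\calD_g$ has the generations
\[
\calD_g=\Big\{2^{-g}([0,1)^d+a)+\sum_{i>g}2^{-i}\theta_i\colon a\in\Z^d\Big\}.
\]
In the expectation $\E_\theta$ the coordinates $\theta_i$ are independent and uniformly distributed. We write $\ave{f}_Q$ for the average of $f$ over $Q$, and
\[
E_gf=\sum_{Q\in\calD_g}\ave{f}_Q1_Q,\qquad \Delta_g=E_{g+1}-E_g,\qquad \Delta_Qf=1_Q\Delta_gf\quad(Q\in\calD_g).
\]
These operators act on tuples coordinatewise. For scalar $\beta$ we put
\[
\|\beta\|_{\BMO_\calD}^2=\sup_{Q\in\calD}\frac1{|Q|}\sum_{J\subset Q}\|\Delta_J\beta\|_2^2.
\]
A \emph{$g$-cell} is a product of $m$ cubes of $\calD_g$. Let $\chi_g$ be the indicator of the union of those $g$-cells whose $m$ cubes have pairwise intersecting closures. Then $\chi_{g+1}\le\chi_g$, and $\chi_g\to1$ pointwise as $g\to-\infty$.

\subsection{Definitions and properties related to Banach spaces}
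We refer to \cite{HNVW} for UMD, type, cotype and $K$-convexity, and use the Kahane--Khintchine inequality and the contraction principle freely. For a finite family of functions, $\|(\phi_k)\|_{L^p(\Rad)}$ is the $L^p$ norm of $x\mapsto\|(\phi_k(x))\|_{\Rad}$. Below, $X$ is a UMD space, $1<p<\infty$, and all families are finite.

If the $\calQ_t\subset\calD$ are pairwise disjoint collections, the UMD property gives
\begin{equation}\label{e:umd}
\Big\|\Big(\sum_{Q\in\calQ_t}\Delta_Qf\Big)_t\Big\|_{L^p(\Rad)}\lesssim\|f\|_{L^p(X)}.
\end{equation}
Stein's inequality \cite[Theorem 4.2.23]{HNVW} says that, for a monotone sequence of $\sigma$-algebras $\calG_k$,
\begin{equation}\label{e:stein}
\|(\E[\phi_k|\calG_k])\|_{L^p(\Rad)}\lesssim\|(\phi_k)\|_{L^p(\Rad)}.
\end{equation}
If $\alpha_J\ge0$ and $\sum_{J\subset Q}\alpha_J^2|J|\le|Q|$ for all $Q\in\calD$, then Bourgain's paraproduct theorem (see \cite{FW}) and \eqref{e:umd} give
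\begin{equation}\label{e:para}
\|(\alpha_J\ave{f}_J1_J)_J\|_{L^p(\Rad)}\lesssim\|f\|_{L^p(X)}.
\end{equation}

UMD spaces are reflexive, $K$-convex and of finite cotype. If $X$ has cotype $q$, so does $L^2(X)$. Hence, for pairwise disjoint index sets $I_t$,
\begin{equation}\label{e:cot}
\sum_t\|(x_k)_{k\in I_t}\|_{\Rad}^q\lesssim\|(x_k)\|_{\Rad}^q.
\end{equation}
Finite cotype also makes Gaussian and Rademacher sums comparable \cite{MP}. Since a sum of independent Gaussians is Gaussian, for $a_{t,u}\ge0$ we get
\begin{equation}\label{e:gauss}
\|(a_{t,u}x_t)_{t,u}\|_{\Rad}\lesssim\sup_t\Big(\sum_ua_{t,u}^2\Big)^{1/2}\|(x_t)\|_{\Rad}.
\end{equation}

\subsubsection*{The decoupling inequality}
Let $\calQ\subset\calD$ be finite. We call a family $(\phi_Q)_{Q\in\calQ}$ of simple $X$-valued functions \emph{adapted} if each $\phi_Q$ vanishes outside $Q$ and is constant on every $Q'\in\calQ$ with $Q'\subsetneq Q$. Let $y_Q\in Q$ be independent, uniformly distributed points. For adapted families,
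\begin{equation}\label{e:dec}
\|(\phi_Q)\|_{L^p(\Rad)}^p\sim\E_y\|(\phi_Q(y_Q)1_Q)\|_{L^p(\Rad)}^p,
\end{equation}
with constants depending only on $X$ and $p$. This is McConnell's theorem \cite{Mc} for the tangent martingale difference sequences $\eps_Q\phi_Q(x)$ and $\eps_Q\phi_Q(y_Q)1_Q(x)$, ordered by decreasing size of $Q$; see \cite{Hy2} for this formulation.

\subsection{Multilinear singular integrals and model operators}
Let $\omega$ be increasing and subadditive, with $\int_0^1\omega(t)\ud t/t<\infty$. We may and do assume $\omega(t)\ge t$. For $z\in(\R^d)^m$ put $\varrho(z)=\max_{i,j}|z_i-z_j|$. A \emph{Dini continuous kernel} is a function on $\{\varrho>0\}$ such that
\[
|K(z)|\lesssim\varrho(z)^{-nd},\qquad |K(z)-K(z')|\le\omega\Big(\frac{|z_j-z_j'|}{\varrho(z)}\Big)\varrho(z)^{-nd}
\]
whenever $z'$ differs from $z$ only in the variable $z_j$ and $|z_j-z_j'|\le\varrho(z)/4$. A \emph{CZO} is a bounded $n$-linear operator $T\colon L^m\times\dots\times L^m\to L^{m/n}$ such that, for such a kernel,
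\[
\ave{T(\phi_1,\dots,\phi_n),\phi_m}=\int K(z)\prod_{j=1}^m\phi_j(z_j)\ud z
\]
whenever two of the $\phi_j\in L^\infty_c$ have disjoint supports. This class contains the operators of \cite{DLMV1,AMV}. It also contains $\calR$, by \cite{CM,GT}. The adjoints $T^{j*}$, $j\in\calJ_m$, with $T^{m*}=T$, are again CZOs.

A \emph{kernel sequence of complexity $k\ge1$} is a sequence $b=(b_h)_{h\in\Z}$ of functions on $(\R^d)^m$, finitely many of them non-zero, such that
\begin{itemize}
\item $|b_h|\le2^{hnd}\chi_h$;
\item $b_h$ is constant on $(h+k)$-cells and has integral zero over every $h$-cell.
\end{itemize}
It is \emph{good} if each $b_h$ vanishes outside $\bigcup_{L\in\calD_{h-2}}L^m$. The associated \emph{shift} is the form $\mathsf S_b(f)=\sum_h\int b_h(z)\Phi_h(z)\ud z$, where
\begin{equation}\label{e:Phi}
\Phi_h(z)=\Pi(f_1(z_1),\dots,f_m(z_m))-\sum_{j=1}^m\Pi^j\big(E_hf(z_j);f_j(z_j)\big).
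\end{equation}

We use two kinds of \emph{paraproducts}. For a scalar function $\beta$ with finitely many non-zero $\Delta_g\beta$, set
\[
\pi^j_\beta(f)=\sum_g\int\Delta_g\beta\;\Pi^j(E_gf;\Delta_gf_j).
\]
For a sequence $(\beta_h)$ of bounded functions, finitely many of them non-zero, set
\[
\widetilde\pi^{j,k}_{(\beta_h)}(f)=\sum_h\sum_{g=h}^{h+k-1}\int\Delta_g\beta_h\,\big[\Pi^j(E_gf;\Delta_gf_j)-\Pi^j(E_hf;\Delta_gf_j)\big].
\]

\section{Triangular forms and the boundedness of multilinear CZOs}

\subsection{Triangular forms}
A \emph{configuration} is a list $\calB=(B_0,\dots,B_r)$, $r\ge0$, of pairwise disjoint subsets of $\calJ_m$, each with at least two elements. The indices outside $\bigcup_sB_s$ are \emph{free}. A \emph{datum} $x$ for $\calB$ consists of a vector $x_j\in X_j$ for each free $j$, and a sequence $(x_{j,k})_{k=1}^N$ in $X_j$ for every other $j$. Put
\[
\|x\|=\prod_{j\text{ free}}|x_j|\prod_{j\text{ not free}}\|(x_{j,k})_k\|_{\Rad}.
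\]
For $\bk=(k_0,\dots,k_r)$, let $x[\bk]$ be the $m$-tuple whose $j$th entry is $x_{j,k_s}$ if $j\in B_s$, and $x_j$ if $j$ is free. Write $k_*=\min(k_1,\dots,k_r)$, with $k_*=\infty$ if $r=0$, and
\[
\Sigma_\calB(x)=\sum_{\bk\colon k_0<k_*}\Pi(x[\bk]).
\]

\begin{defn}\label{d:tri}
Let $[\Pi]$ be the least $C\in[0,\infty]$ such that $|\Sigma_\calB(x)|\le C\|x\|$ for all configurations with $\#B_0=\dots=\#B_r=2$, all $N$ and all data $x$. The form $\Pi$ is \emph{triangular} if $[\Pi]<\infty$.
\end{defn}

Sums over boxes need no assumption. For a configuration of pairs,
\begin{equation}\label{e:box}
\Big|\sum_{\bk\in I_0\times\dots\times I_r}\Pi(x[\bk])\Big|\le\|\Pi\|\prod_{j\text{ free}}|x_j|\prod_{s=0}^r\prod_{j\in B_s}\|(x_{j,k})_{k\in I_s}\|_{\Rad}.
\end{equation}
Indeed, the sum is the expectation of $\Pi$ with $\sum_{k\in I_s}\eps_{s,k}x_{j,k}$ in the slots $j\in B_s$. One then uses independence between the pairs and the Cauchy--Schwarz inequality within each pair. The case $r=0$, $N=1$ of the definition shows $\|\Pi\|\le[\Pi]$, and \eqref{e:box} gives equality if $m\le3$.

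\begin{lem}\label{l:blocks}
We have $|\Sigma_\calB(x)|\le[\Pi]\|x\|$ for every configuration.
\end{lem}

\begin{proof}
Suppose $\#B_s\ge3$ and take distinct $i,j\in B_s$. Remove $j$ from $B_s$ to get $\calB'$. Define a random datum $x'$ for $\calB'$ by $x'_j=\sum_k\eps_kx_{j,k}$ and $x'_{i,k}=\eps_kx_{i,k}$, leaving the other entries unchanged. Then $\Sigma_\calB(x)=\E\Sigma_{\calB'}(x')$ and $\E\|x'\|\le\|x\|$. Repeat until only pairs remain.
\end{proof}

The next criterion is the induction of \cite{DLMV1}, transferred to finite sequences.

\begin{prop}\label{p:chain}
Suppose that each two-element subset of $\calJ_m$ can be written as $\{i,j\}$, and its complement enumerated as $t_1,\dots,t_{m-2}$, so that the following holds. There are UMD spaces $Z_0=X_i,Z_1,\dots,Z_{m-2}$ and bounded bilinear maps $\mu_\nu\colon Z_{\nu-1}\times X_{t_\nu}\to Z_\nu$ and $\mu\colon Z_{m-2}\times X_j\to\C$ with
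\[
\Pi(x_1,\dots,x_m)=\mu(z_{m-2},x_j),\qquad z_0=x_i,\quad z_\nu=\mu_\nu(z_{\nu-1},x_{t_\nu}).
\]
Then $\Pi$ is triangular.
\end{prop}

\begin{proof}
In this proof the constants depend on the factorization. Let $\calB$ be a configuration of pairs with $B_0=\{i,j\}$. Put $F_t=\sum_l\eps_{s,l}x_{t,l}$ for $t\in B_s$, $s\ge1$, and $F_t=x_t$ for free $t$. Let $\calG_k$ be generated by the $\eps_{s,l}$ with $l>k$. Define $z_{0,k}=x_{i,k}$ and
\[
z_{\nu,k}=\mu_\nu(z_{\nu-1,k},\E[F_{t_\nu}|\calG_k])=\E[\mu_\nu(z_{\nu-1,k},F_{t_\nu})|\calG_k].
\]
The second equality holds because $z_{\nu-1,k}$ is $\calG_k$-measurable. We have $\Sigma_\calB(x)=\E\sum_k\mu(z_{m-2,k},x_{j,k})$. By \eqref{e:stein} and H\"older's inequality,
\[
\|(z_{\nu,k})_k\|_{L^{m/(\nu+1)}(\Rad)}\lesssim\|(z_{\nu-1,k})_k\|_{L^{m/\nu}(\Rad)}\|F_{t_\nu}\|_{L^m}.
\]
Iterating, and applying \eqref{e:box} to $\mu$, gives $|\Sigma_\calB(x)|\lesssim\|x\|$.
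\end{proof}

\begin{exmp}\label{x:holder}
Let $X_1,\dots,X_m$ be a UMD H\"older tuple in the sense of \cite[Section 3.1]{DLMV1}, and $\Pi(x)=\tau(x_1\cdots x_m)$. For $\varnothing\ne A\subsetneq\calJ_m$, let $Y_A$ consist of those $z$ for which $\tau(zw)$ is defined for every product $w$ of unit vectors $e_t\in X_t$, $t\in A$, taken in any order. Its norm is $\sup_w|\tau(zw)|$. The definition in \cite{DLMV1} ensures that each $Y_A$ is UMD, that $Y_{\calJ_m\setminus\{i\}}=X_i$, and that $\tau(xy)=\tau(yx)$ for $x\in X_t$, $y\in Y_{\{t\}}$.

If $t\in A$ and $\#A\ge2$, then $(z,x)\mapsto zx$ is a contraction $Y_A\times X_t\to Y_{A\setminus\{t\}}$. So is $(z,x)\mapsto xz$, because $\tau(xzw)=\tau(zwx)$ for products $w$ over $A\setminus\{t\}$. Given $i\ne j$, start from $x_i$, multiply on the right by $x_{i+1},\dots,x_{j-1}$ and then on the left by $x_{i-1},\dots,x_{j+1}$, with indices modulo $m$. With $\mu(z,x_j)=\tau(zx_j)$, Proposition \ref{p:chain} shows that $\Pi$ is triangular.

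The other situation of \cite{DLMV1} is $\Pi(x)=\Pi_0(x_1,x_2,x_3)x_4\cdots x_m$ with $X_4=\dots=X_m=\C$. Here any enumeration works, and each $Z_\nu$ is one of $\C$, $X_a$, $X_a^*$ with $a\le3$.
\end{exmp}

\begin{exmp}\label{x:cp}
Let $(\calM,\tau)$ be a semifinite von Neumann algebra and $u$ a bounded, completely positive operator on $L^2(\calM)$. Then $\Pi(x)=\tau(u(x_1x_2)x_3x_4)$ is triangular on $L^4(\calM)$. Indeed, $\Pi$ factors through $L^2(\calM)$ along the splitting $\{1,2\}\cup\{3,4\}$. It also factors through a Hilbert space along $\{2,3\}\cup\{1,4\}$, because
\[
(b\otimes c\,|\,b'\otimes c')=\tau\big(c'^*u(b'^*b)c\big)
\]
is positive semidefinite and $\Pi(x)=(x_2\otimes x_3\,|\,x_1^*\otimes x_4^*)$. Every pair $\{i,j\}$ is separated by one of these splittings. So Proposition \ref{p:chain} applies with $Z_1$ a Hilbert space and $Z_2=X_j^*$.
\end{exmp}

\begin{exmp}\label{x:counter}
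The form \eqref{e:counter} has the shape of Example \ref{x:cp}, with $u$ the discrete Hilbert transform on $\ell^2(\Z)$, which is bounded but not positive. The unit vectors $\delta_1,\dots,\delta_N$ of $\ell^4$ satisfy $\|(\delta_k)\|_{\Rad}^4=N$, whereas
\begin{equation}\label{e:log}
\sum_{k<l}\Pi(\delta_k,\delta_k,\delta_l,\delta_l)=\sum_{1\le k<l\le N}\frac1{l-k}\ge N\log N-N.
\end{equation}
Hence this form is not triangular.
\end{exmp}

\subsection{Sparse domination}
One $L^p$ estimate implies the sparse bound in arbitrary Banach spaces. The argument is that of Lerner and Ombrosi \cite{LO}; we include it in the form we need. Write $P^*=9\sqrt d\,P$ for the concentric dilate of a cube. For $f=(f_1,\dots,f_n)$ put $\mathbf Mf=\prod_jM|f_j|$, where $M$ is the Hardy--Littlewood maximal operator over cubes.

On $P$, the function $T_\Pi f-T_\Pi(f1_{P^*})$ is given by integrating the kernel over the complement of $(P^*)^n$. Split this set into the shells $(2^{t+1}P^*)^n\setminus(2^tP^*)^n$. The smoothness of the kernel gives
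\begin{equation}\label{e:osc}
\operatorname*{osc}_P\big(T_\Pi f-T_\Pi(f1_{P^*})\big)\lesssim\|\Pi\|\sum_{t\ge0}\omega(2^{-t})\prod_{j=1}^n\ave{|f_j|}_{2^{t+1}P^*}\lesssim\|\Pi\|\inf_P\mathbf Mf.
\end{equation}
In the scalar case, \eqref{e:osc} and the boundedness of $T$ give the standard estimate
\begin{equation}\label{e:bmo}
\|T^{j*}(\phi_1,\dots,\phi_n)\|_{\BMO}\lesssim\prod_i\|\phi_i\|_\infty,\qquad\phi_i\in L^\infty_c.
\end{equation}

\begin{lem}\label{l:sparse}
Suppose that $|\Lambda_T(f_1,\dots,f_m)|\le A\prod_j\|f_j\|_{L^m(X_j)}$, where $A\ge\|\Pi\|$. Then \eqref{e:sparse} holds with $C\lesssim A$, and \eqref{e:range} holds with $A$ in place of $[\Pi]$.
\end{lem}

\begin{proof}
Normalize $A=1$. We first show that for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{e:weak}
\Big|\Big\{x\in Q\colon|T_\Pi(f1_Q)(x)|>C_\delta\prod_{j=1}^n\ave{|f_j|}_Q\Big\}\Big|\le\delta|Q|
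\end{equation}
for all cubes $Q$. Assume $f=f1_Q$ and $\ave{|f_j|}_Q=1$. Let $f_j=g_j+\sum_Pb_{j,P}$ be the Calder\'on--Zygmund decomposition in $Q$ at height $\lambda>1$. Let $\Omega$ be the union of all the cubes $P^*$ and the sets $\{M|f_j|>\lambda\}$, so that $|\Omega|\lesssim|Q|/\lambda$. The hypothesis gives $\int_Q|T_\Pi g|\lesssim\lambda^n|Q|$.

The difference $T_\Pi f-T_\Pi g$ is the sum over $i$ and $P$ of the terms
\[
T_\Pi(g_1,\dots,g_{i-1},b_{i,P},f_{i+1},\dots,f_n).
\]
We use the cancellation of $b_{i,P}$, and integrate the other variables over dyadic shells around $x$. This bounds such a term at $x\notin\Omega$ by a constant times
\[
\lambda^{n-1}\,\omega\Big(\frac{\ell(P)}{|x-c_P|}\Big)\frac{\|b_{i,P}\|_{L^1}}{|x-c_P|^d},
\]
where $c_P$ and $\ell(P)$ are the centre and side length of $P$. The Dini condition now gives $\int_{Q\setminus\Omega}|T_\Pi f|\lesssim\lambda^n|Q|$. Taking $\lambda$ large and using Chebyshev's inequality proves \eqref{e:weak}.

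Now put $F_Q=T_\Pi(f1_{Q^*})$ and $a_Q=\prod_{j\le n}\ave{|f_j|}_{Q^*}$. By \eqref{e:weak} and the weak type of $M$, there is $C_0$ such that for every cube $Q$ the set
\[
\Omega_Q=\{x\in Q\colon\max(|F_Q|,\mathbf M(f1_{Q^*}))>C_0a_Q\}
\]
has measure at most $2^{-d-2}|Q|$. Select the maximal dyadic subcubes $P$ of $Q$ with $|P\cap\Omega_Q|>2^{-d-1}|P|$. They cover $\Omega_Q$ almost everywhere, and they satisfy $\sum|P|\le|Q|/2$ and $|P\cap\Omega_Q|\le|P|/2$.

Since $P\not\subset\Omega_Q$, we have $a_P\le C_0a_Q$, and \eqref{e:osc} shows that $F_Q-F_P$ has oscillation $\lesssim a_Q$ on $P$. Also $|F_Q-F_P|\lesssim a_Q$ on $P\setminus(\Omega_Q\cup\Omega_P)$, which has positive measure. Therefore
\[
|F_Q|1_Q\le Ca_Q1_Q+\sum_P|F_P|1_P\quad\text{a.e.}
\]
Iterate this, starting from any cube $Q_0$ that contains all the supports. We get $|T_\Pi f|\lesssim\sum_{Q\in\calS}a_Q1_Q$ on $Q_0$, where the cubes of $\calS$ have pairwise disjoint subsets of at least half their measure. Integrating against $|f_m|$ gives \eqref{e:sparse}.

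In the same way, $\int|T_\Pi f|^rw\lesssim\int(\mathbf Mf)^rMw$ for $0<r\le1$ and $w\ge0$. Take $r<1/n$. Duality in $L^{p/r}$ and in $L^{1/(nr),\infty}$ reduces \eqref{e:range} to the same bounds for $\mathbf M$, which follow from H\"older's inequality.
\end{proof}

\subsection{A dyadic decomposition of CZOs}

\begin{prop}\label{p:decomp}
Let $T$ be a CZO. There are $\omega_\nu>0$ with $\sum_{\nu\ge0}2^\nu\omega_\nu\lesssim1$ such that, for all $\theta$ and $N\ge1$,
\[
\Lambda_T(E_{N+1}f)-\Lambda_T(E_{-N}f)=\sum_{j=1}^m\pi^j_{\beta^j}(f)+\sum_{\nu\ge0}\omega_\nu\Big(\mathsf S_{b^\nu}(f)-\sum_{j=1}^m\widetilde\pi^{j,2^\nu}_{(\beta_h^{\nu,j})}(f)\Big).
\]
Here $\|\beta^j\|_{\BMO_\calD}\lesssim1$, $\|\beta^{\nu,j}_h\|_\infty\lesssim1$, and $b^\nu$ is a kernel sequence of complexity $2^\nu$. The function $b^\nu_h$ depends on $\theta$ only through $(\theta_i)_{i>h}$. For fixed $N$ and $f$, the series converge absolutely and uniformly in $\theta$.
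\end{prop}

\begin{proof}
Let $\kappa_g$ take the value $2^{gmd}\ave{T(1_{Q_1},\dots,1_{Q_n}),1_{Q_m}}$ on the $g$-cell $Q_1\times\dots\times Q_m$. Then $|\kappa_g|\lesssim2^{gnd}$ and
\[
\Lambda_T(E_gf)=\int\kappa_g(z)\Pi(f_1(z_1),\dots,f_m(z_m))\ud z.
\]
Put $\gamma_g=\kappa_{g+1}-\kappa_g$ for $|g|\le N$, and $\gamma_g=0$ otherwise. Each $\gamma_g$ is constant on $(g+1)$-cells and has integral zero over $g$-cells.

Set $\omega_0=C_1$ and $\omega_\nu=C_1\omega(2^{-2^{\nu-1}})$ for $\nu\ge1$, with $C_1$ large. By Cauchy condensation, $\sum_\nu2^\nu\omega_\nu\lesssim1+\sum_{k\ge1}\omega(2^{-k})<\infty$. Define
\[
\omega_0b_h^0=\chi_h\gamma_h,\qquad\omega_\nu b^\nu_h=(\chi_h-\chi_{h+1})\sum_{2^{\nu-1}\le g-h<2^\nu}\gamma_g\quad(\nu\ge1).
\]
Since $\chi_g+\sum_{h<g}(\chi_h-\chi_{h+1})=1$ for every $g$,
\begin{equation}\label{e:sumb}
\kappa_{N+1}-\kappa_{-N}=\sum_{\nu,h}\omega_\nu b^\nu_h.
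\end{equation}

The function $b_h^\nu$ involves only cubes of generations $\ge h$, and it is constant on $(h+2^\nu)$-cells. It has integral zero over $h$-cells, because the cutoff multiplying $\gamma_g$ is constant on $g$-cells. The size bound is clear for $\nu=0$. For $\nu\ge1$ the sum of the $\gamma_g$ is zero or telescopes to $\kappa_{g''}-\kappa_{g'}$, with $g''>g'\ge h+2^{\nu-1}$. On an $(h+1)$-cell where $\chi_{h+1}=0$, two of the cubes are at distance at least $2^{-h-1}$. There $\varrho\ge2^{-h-1}$, and $\kappa_{g'}$, $\kappa_{g''}$ are averages of $K$. So $|\kappa_{g''}-\kappa_{g'}|$ is at most the oscillation of $K$ on a $g'$-cell, which is $\lesssim\omega(2^{h-g'})2^{hnd}$. Here we use the smoothness of $K$ if $g'-h$ exceeds a dimensional constant, and its size otherwise. Thus $b^\nu$ is a kernel sequence of complexity $2^\nu$ if $C_1$ is large enough.

Let $\beta_h^{\nu,j}(z_j)$ be the integral of $b_h^\nu(z)$ over the variables other than $z_j$. It is bounded by $3^{nd}$, and it is the sum of its differences $\Delta_g\beta_h^{\nu,j}$ over $h\le g<h+2^\nu$, $|g|\le N$. Consequently
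\[
\sum_h\int\beta_h^{\nu,j}\,\Pi^j(E_hf;f_j)=\sum_h\pi^j_{\beta_h^{\nu,j}}(f)-\widetilde\pi^{j,2^\nu}_{(\beta_h^{\nu,j})}(f).
\]
Together with \eqref{e:Phi} and \eqref{e:sumb}, this gives the stated formula with $\beta^j=\sum_{\nu,h}\omega_\nu\beta_h^{\nu,j}$. As to convergence, for each $\nu$ at most $2N+2^\nu$ values of $h$ occur, and each contributes at most $C(N,f)\omega_\nu$.

Finally, $\beta^j$ is the absolutely convergent integral of \eqref{e:sumb} over the variables other than $z_j$. Hence it is the pointwise limit of
\[
(E_{N+1}-E_{-N})T^{j*}(1_G,\dots,1_G)
\]
as $G$ increases to $\R^d$ through finite unions of cubes of $\calD_{-N}$. By \eqref{e:bmo} and the John--Nirenberg inequality, $\|\beta^j\|_{\BMO_\calD}\lesssim1$.
\end{proof}

\subsection{Proof of the main theorem}
We now prove Theorem \ref{t:main}, using the results of Sections \ref{s:shift}--\ref{s:nec}.

Assume (i). Let $G_h$ be the union of those cubes of $\calD_h$ that do not touch the boundary of their ancestor in $\calD_{h-2}$. Given $(\theta_i)_{i>h}$, each point belongs to $G_h$ with probability $2^{-d}$. If $z_1\in G_h$ and $\chi_h(z)=1$, all the $z_j$ lie in one cube of $\calD_{h-2}$. So $\widehat b^\nu_h(z)=1_{G_h}(z_1)b_h^\nu(z)$ defines a good kernel sequence, and
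\[
\E_\theta\mathsf S_{b^\nu}(f)=2^d\,\E_\theta\mathsf S_{\widehat b^\nu}(f).
\]
All terms are measurable in $\theta$, since $T$ is bounded and translation is continuous in $L^m$. Proposition \ref{p:decomp} and Theorems \ref{t:shift} and \ref{t:para} give
\[
\big|\E_\theta[\Lambda_T(E_{N+1}f)-\Lambda_T(E_{-N}f)]\big|\lesssim[\Pi]\Big(1+\sum_\nu2^\nu\omega_\nu\Big)\prod_{j=1}^m\|f_j\|_{L^m(X_j)}.
\]
As $N\to\infty$, we have $E_{N+1}f_j\to f_j$ and $E_{-N}f_j\to0$ in $L^m$. The $f_j$ have finite-dimensional ranges and the scalar operator is bounded. By dominated convergence, the left side therefore tends to $|\Lambda_T(f)|$. Lemma \ref{l:sparse} now gives (ii) and \eqref{e:range}.

Condition (ii) implies (iii) for every H\"older tuple, by H\"older's inequality and the maximal theorem. Proposition \ref{p:nec} shows that (iii) implies (i), with $[\Pi]\lesssim C$. \qed

\section{Boundedness of multilinear shifts}\label{s:shift}

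In this section and the next, $\Pi$ is triangular, $\calD$ is fixed, and $p_1,\dots,p_m$ is a H\"older tuple of exponents. We start with the identity announced in the introduction.

\begin{lem}\label{l:identity}
Let $A\subset\calJ_m$ and $g\le g_1$, and suppose $f_j=E_{g_1}f_j$ for $j\in A$. Put $e_{j,l}=\Delta_{l-1}f_j$. For $B\subset A$ define
\[
V_{B,g}=f_j\quad\text{if }B=\{j\},\qquad V_{B,g}=\sum_{l>g}\bigotimes_{j\in B}e_{j,l}\quad\text{if }\#B\ge2.
\]
Then
\[
\bigotimes_{j\in A}E_gf_j=\sum_\calP c_\calP\,E_g\Big[\bigotimes_{B\in\calP}V_{B,g}\Big],\qquad c_\calP=\prod_{B\in\calP}(-1)^{\#B-1}(\#B-1)!,
\]
where $\calP$ runs over the partitions of $A$ and tensor factors are ordered by their indices.
\end{lem}

\begin{proof}
By multilinearity we may assume that the $f_j$ are scalar. Let $t_j$, $j\in A$, be commuting formal variables and $W_l=\sum_jt_je_{j,l}$. As formal power series,
\[
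\exp\Big(\sum_jt_jE_gf_j\Big)\prod_{l>g}(1+W_l)=\exp\Big(\sum_jt_jf_j+\sum_{l>g}\big(\log(1+W_l)-W_l\big)\Big).
\]
Apply $E_g$ to both sides and compare the coefficients of $\prod_{j\in A}t_j$. On the left, $E_g\prod_{l>g}(1+W_l)=1$, because the $W_l$ are martingale differences. So the coefficient is $\prod_jE_gf_j$. In the exponent on the right, the coefficient of $\prod_{j\in B}t_j$ is $(-1)^{\#B-1}(\#B-1)!\,V_{B,g}$. Expanding the exponential produces one term for each partition of $A$.
\end{proof}

\begin{prop}\label{p:key}
Let $\calQ\subset\calD$ be finite, let $B_0\subset\calJ_m$ have at least two elements, and put $A=\calJ_m\setminus B_0$. For $j\in B_0$, let $(\phi_{j,Q})_{Q\in\calQ}$ be an adapted $X_j$-valued family and let $\iota(j)\in\calJ_m$. Then
\begin{multline*}
\sum_{Q\in\calQ}\frac1{|Q|^n}\int_{Q^m}\big|\Pi\big((\phi_{j,Q}(z_{\iota(j)}))_{j\in B_0},(\ave{f_j}_Q)_{j\in A}\big)\big|\ud z\\
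\lesssim[\Pi]\prod_{j\in B_0}\|(\phi_{j,Q})_Q\|_{L^{p_j}(\Rad)}\prod_{j\in A}\|f_j\|_{L^{p_j}(X_j)}.
\end{multline*}
\end{prop}

\begin{proof}
\textbf{Case 1.} Suppose that each $\phi_{j,Q}$ is constant on $Q$. Multiplying one of the families by unimodular scalars, we may drop the absolute values. Let the generations of the cubes of $\calQ$ lie in $[g_0,g_1]$, and replace $f_j$ by $E_{g_1}f_j$. With $u_{j,g}=\sum_{Q\in\calQ\cap\calD_g}\phi_{j,Q}$, the sum becomes
\[
\sum_{g=g_0}^{g_1}\int\Pi\big((u_{j,g})_{j\in B_0},(E_gf_j)_{j\in A}\big).
\]
Insert Lemma \ref{l:identity}. The $u_{j,g}$ are constant on the cubes of $\calD_g$, so the outer $E_g$ can be omitted under the integral. We obtain
\[
\sum_\calP c_\calP\int\Sigma_{\calB(\calP)}(x^\calP).
\]
Here $\calB(\calP)$ consists of $B_0$ followed by the blocks of $\calP$ with at least two elements. The datum $x^\calP$, which depends on the point of $\R^d$, is formed as follows:
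\begin{itemize}
\item the sequence $(u_{j,g})_{g_0\le g\le g_1}$ for $j\in B_0$;
\item the vector $f_j$ if $\{j\}\in\calP$;
\item the sequence $(e_{j,l})_{g_0\le l\le g_1}$ for the other $j\in A$.
\end{itemize}
By Lemma \ref{l:blocks}, the integrand is at most $[\Pi]\|x^\calP\|$ in absolute value. H\"older's inequality and \eqref{e:umd} finish this case.

\textbf{Case 2.} In general, take independent uniform points $y_Q^i\in Q$, for $Q\in\calQ$ and $i\in\calJ_m$. The left side is the expectation of the same expression for the constant families $\phi_{j,Q}(y_Q^{\iota(j)})1_Q$. Apply Case 1, then H\"older's inequality in $y$, and finally \eqref{e:dec}.
\end{proof}

\begin{thm}\label{t:shift}
If $b$ is a good kernel sequence of complexity $k$, then
\[
|\mathsf S_b(f)|\lesssim k\,[\Pi]\prod_{j=1}^m\|f_j\|_{L^{p_j}(X_j)}.
\]
\end{thm}

\begin{proof}
It suffices to restrict $h$ to one residue class modulo $k+2$ and to prove a bound independent of $k$. For $L\in\calD_{h-2}$ put
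\[
D_L=1_L(E_{h+k}-E_{h-2}),\qquad D_L'=1_L(E_h-E_{h-2}).
\]
As $b_h$ is constant on $(h+k)$-cells, we may replace $f_j$ by $E_{h+k}f_j$ in $\int_{L^m}b_h\Phi_h$. On $L$ we have
\[
E_{h+k}f_j=\ave{f_j}_L+D_Lf_j,\qquad E_hf_j=\ave{f_j}_L+D_L'f_j.
\]
Expand \eqref{e:Phi} accordingly. The terms whose only difference factor is some $D_Lf_j(z_j)$ occur twice, with opposite signs, and cancel. The terms with no difference factor, or with a single one of the form $D_L'f_i(z_j)$, are constant on $h$-cells. They integrate to zero against $b_h$.

Every remaining term has at least two factors of the form $D_Lf_i(z_j)$ or $D_L'f_i(z_j)$, and its other factors are averages over $L$. Moreover $|b_h|\lesssim|L|^{-n}$, and only finitely many $L$ contribute. The generations of these cubes differ by multiples of $k+2$, so the families $(D_Lf_i)_L$ and $(D_L'f_i)_L$ are adapted. By \eqref{e:umd} their $L^{p_i}(\Rad)$ norms are $\lesssim\|f_i\|_{L^{p_i}(X_i)}$. Proposition \ref{p:key} applies to each term.
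\end{proof}

\section{Boundedness of multilinear paraproducts}\label{s:para}

We need a variant of \eqref{e:para} in which the Carleson condition holds only within blocks of generations. Fix a residue class $H=h_0+k\Z$. For $J\in\calD$, let $\widehat J$ be the smallest dyadic cube containing $J$ whose generation belongs to $H$.

\begin{lem}\label{l:restart}
Let $X$ be a UMD space and $1<p<\infty$. Suppose that the numbers $\alpha_J\ge0$, finitely many of them non-zero, satisfy
\[
\sum_{J\subset Q,\ \widehat J=\widehat Q}\alpha_J^2|J|\le|Q|,\qquad Q\in\calD.
\]
Then, with a constant independent of $H$,
\[
\big\|\big(\alpha_J(\ave{f}_J-\ave{f}_{\widehat J})1_J\big)_J\big\|_{L^p(\Rad)}\lesssim\|f\|_{L^p(X)}.
\]
\end{lem}

\begin{proof}
Norms of families are taken in $L^p(\Rad)$. Let $\calQ$ be the finite set of all $J$ such that $\widehat J=\widehat I$ for some $I$ with $\alpha_I\ne0$. Let $\lambda\ge2$ be an integer, to be chosen at the end; the implicit constants do not depend on it.

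Define stopping cubes $\calS\subset\calQ$ as follows. All $\widehat J$, $J\in\calQ$, are stopping cubes. The children of a stopping cube $S$ are the maximal $S'\subsetneq S$ such that $\widehat{S'}=\widehat S$ and $\sum_{S'\subset J\subset S}\alpha_J^2>\lambda$, and they are stopping cubes as well. Their union $A_S$ satisfies $|A_S|\le|S|/\lambda$. For $J\in\calQ$, let $S(J)$ be the smallest stopping cube containing $J$. Then
\begin{equation}\label{e:stop}
\sum_{J\colon S(J)=S}\alpha_J^21_J\le\lambda1_S.
\end{equation}

Put $D_Sf=\sum_{S(J)=S}\Delta_Jf$ and $x_S=\ave{f}_S-\ave{f}_{\widehat S}$. We have
\[
\ave{f}_J-\ave{f}_{\widehat J}=\ave{D_{S(J)}f+x_{S(J)}}_J.
\]
Use \eqref{e:stein} to remove the average, then \eqref{e:gauss} with \eqref{e:stop}, and then \eqref{e:umd}. The norm to be estimated is at most a constant times
\[
\sqrt\lambda\,\|(D_Sf+x_S1_S)_S\|\lesssim\sqrt\lambda\,\big(\|f\|_{L^p(X)}+U\big),\qquad U=\|(x_S1_S)_S\|<\infty.
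\]

It remains to bound $U$. We have $x_S=0$ if $S=\widehat S$, and $x_{S'}=x_S+D_Sf$ on each child $S'$ of $S$. The children of a given cube are disjoint, so we may index the terms of $U$ by the parents. This gives
\begin{equation}\label{e:absorb}
U=\|((x_S+D_Sf)1_{A_S})_S\|\le\|(x_S1_{A_S})_S\|+C\|f\|_{L^p(X)}.
\end{equation}
The family $(x_S1_{A_S})_{S\in\calS}$ is adapted. Indeed, a stopping cube $S'\subsetneq S$ lies in $A_S$ if $\widehat{S'}=\widehat S$, and otherwise it is smaller than all the children of $S$.

Choose $q\ge p$ such that $X$ has cotype $q$. Partition each $S$ into sets $A_S^1,\dots,A_S^\lambda$ of equal measure, with $A_S\subset A_S^1$. For fixed $x\in\R^d$, the random variables
\[
Z_t(y)=\big\|\big(1_{A_S^t}(y_S)x_S1_S(x)\big)_S\big\|_{\Rad},\qquad t=1,\dots,\lambda,
\]
have the same distribution. By \eqref{e:cot}, $\sum_tZ_t^q\lesssim\|(x_S1_S(x))_S\|_{\Rad}^q$. Hence
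\[
(\E_yZ_1^p)^{1/p}\le(\E_yZ_1^q)^{1/q}\lesssim\lambda^{-1/q}\|(x_S1_S(x))_S\|_{\Rad}.
\]
By \eqref{e:dec}, it follows that $\|(x_S1_{A_S})_S\|\lesssim\lambda^{-1/q}U$. For $\lambda$ large, depending only on $X$ and $p$, this term can be absorbed in \eqref{e:absorb}.
\end{proof}

\begin{thm}\label{t:para}
For $j\in\calJ_m$ and $k\ge1$,
\begin{align*}
|\pi^j_\beta(f)|&\lesssim[\Pi]\,\|\beta\|_{\BMO_\calD}\prod_{i=1}^m\|f_i\|_{L^{p_i}(X_i)},\\
|\widetilde\pi^{j,k}_{(\beta_h)}(f)|&\lesssim k\,[\Pi]\,\sup_h\|\beta_h\|_\infty\prod_{i=1}^m\|f_i\|_{L^{p_i}(X_i)}.
\end{align*}
\end{thm}

\begin{proof}
In both forms only finitely many cubes $J$ contribute, and we restrict to these. For the first form put $\alpha_J=\|\Delta_J\beta\|_\infty$, so that $\alpha_J^2|J|\le2^d\|\Delta_J\beta\|_2^2$. Choose $i_0\ne j$. Apply Proposition \ref{p:key} with $B_0=\{i_0,j\}$, $\phi_{i_0,J}=\alpha_J\ave{f_{i_0}}_J1_J$ and $\phi_{j,J}=\Delta_Jf_j$, and use \eqref{e:para} and \eqref{e:umd}.

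For the second form assume $\|\beta_h\|_\infty\le1$. We restrict $h$ to a residue class $H$ modulo $k$ and prove a bound independent of $k$. Each $g$ now occurs with at most one $h$. Write $E_hf_i=E_gf_i-(E_g-E_h)f_i$ for $i\ne j$. The bracket in the definition of $\widetilde\pi$ becomes a signed sum of terms indexed by the non-empty sets $I\subset\calJ_m\setminus\{j\}$. The term $I$ has $(E_g-E_h)f_i$ in the slots $i\in I$, $\Delta_gf_j$ in slot $j$, and $E_gf_i$ elsewhere.

Fix $i_0\in I$. For $i\in I\setminus\{i_0\}$ let
\[
f_i^\eps=\sum_{h\in H,\ \beta_h\ne0}\eps_{i,h}(E_{h+k}-E_h)f_i.
\]
Then $(E_g-E_h)f_i=\E[\eps_{i,h}E_gf_i^\eps]$ for the pairs $g,h$ that occur, and $\|f_i^\eps\|_{L^{p_i}(X_i)}\lesssim\|f_i\|_{L^{p_i}(X_i)}$ by the UMD property. Put $f_i^\eps=f_i$ for $i\notin I$. Let $\alpha_J=\|\Delta_J\beta_h\|_\infty$, where $h$ is the generation of $\widehat J$. The contribution of $I$ is at most
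\[
\E\sum_J\int_J\big|\Pi\big(\alpha_J(\ave{f_{i_0}}_J-\ave{f_{i_0}}_{\widehat J}),\,\Delta_Jf_j(x),\,(\ave{f_i^\eps}_J)_{i\ne i_0,j}\big)\big|\ud x.
\]
By orthogonality, the numbers $2^{-d/2}\alpha_J$ satisfy the hypothesis of Lemma \ref{l:restart}. That lemma and Proposition \ref{p:key}, again with $B_0=\{i_0,j\}$, complete the proof.
\end{proof}

\section{Necessity of the triangular condition}\label{s:nec}

\begin{prop}\label{p:nec}
If condition \textup{(iii)} of Theorem \ref{t:main} holds with constant $C$, then $[\Pi]\lesssim C$.
\end{prop}

\begin{proof}
Let $\calB$ consist of the pairs $B_s=\{i_s<j_s\}$, and let $x$ be a datum of length $N$. Fix $\phi\in C_c^\infty(\R^d)$ with $\int\phi^m=1$. For $\lambda>1$ and $v\in\{-1,1\}$ define the frequencies
\[
\eta_{0,k}=v\lambda^{2(N-k)+1}e_1,\qquad\eta_{s,k}=\lambda^{2(N-k)+2}e_1\quad(s\ge1).
\]
Put $f_j=\phi x_j$ for free $j$, and
\[
f_{i_s}(y)=\phi(y)\sum_k\eps_{s,k}e^{2\pi\mathrm i\eta_{s,k}\cdot y}x_{i_s,k},\qquad
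f_{j_s}(y)=\phi(y)\sum_k\eps_{s,k}e^{-2\pi\mathrm i\eta_{s,k}\cdot y}x_{j_s,k}.
\]
H\"older's inequality in the signs, the contraction principle and the Kahane--Khintchine inequality give $|\E\Lambda_\calR(f)|\lesssim C\|x\|$, uniformly in $\lambda$ and $v$.

On the other hand, the expectation forces equal indices within each pair. Thus $\E\Lambda_\calR(f)=\sum_\bk c_\bk\Pi(x[\bk])$, where
\[
c_\bk=\int_{(\R^d)^n}\sigma(\xi+\zeta_\bk)\,\widehat\phi(\xi_1)\cdots\widehat\phi(\xi_n)\,\widehat\phi(-\xi_1-\dots-\xi_n)\ud\xi.
\]
Here $\zeta_\bk$ consists of the first $n$ entries of the $m$-tuple with $\eta_{s,k_s}$ in slot $i_s$, with $-\eta_{s,k_s}$ in slot $j_s$, and with zero in the free slots. It is a non-constant polynomial in $\lambda$. Since $\sigma$ is homogeneous of degree zero and $\int\phi^m=1$, dominated convergence shows that $c_\bk$ tends, as $\lambda\to\infty$, to the value of $\sigma$ at the leading coefficient of $\zeta_\bk$.

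If $k_0\ge k_*$, the pair $B_0$ does not contribute to this coefficient, so the limit is independent of $v$. If $k_0<k_*$, only $B_0$ contributes. By \eqref{e:riesz} the limit is then $va$, where $a=(i_0-j_0)/\sqrt2$ if $j_0\le n$, and $a=i_0$ if $j_0=m$. Subtracting the limits for $v=1$ and $v=-1$ gives $2|a|\,|\Sigma_\calB(x)|\lesssim C\|x\|$, and $|a|\ge1/\sqrt2$.
\end{proof}

\section{Tuples on which every form is triangular}

This section proves Theorem \ref{t:cotype}.

\subsection{Sufficiency}
Assume \eqref{e:four}. Choose $q_j$ and $\vartheta>1$ such that $X_j$ has cotype $q_j$ and $\sum_{j\in A}1/q_j\ge\vartheta$ whenever $\#A=4$. Let $\calB$ be a configuration of pairs. By \eqref{e:box} we may assume $r\ge1$. Normalize $\|\Pi\|$ and each factor of $\|x\|$ to be one. For an interval $I\subset\{1,\dots,N\}$ put
\[
w(I)=\sum_{j\text{ not free}}\ \sup\sum_t\|(x_{j,k})_{k\in I_t}\|_{\Rad}^{q_j},
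\]
where the supremum is over partitions of $I$ into intervals $I_t$. The function $w$ is superadditive over adjacent intervals, and $w\lesssim1$ by \eqref{e:cot}.

Let $I',I''\subset I$ be intervals with $I'$ to the left of $I''$. The set $\{\bk\colon k_0\in I',\ k_*\in I''\}$ is a disjoint union of $r$ boxes, according to the first $s\ge1$ with $k_s\in I''$. In the box number $s$, the four sequences indexed by $B_0\cup B_s$ are restricted to subintervals of $I$. So \eqref{e:box} gives
\begin{equation}\label{e:rect}
\Big|\sum_{k_0\in I',\ k_*\in I''}\Pi(x[\bk])\Big|\le C_2\,w(I)^\vartheta.
\end{equation}

Let $G(I)$ be the sum of $\Pi(x[\bk])$ over those $\bk$ with $k_0<k_*$ and $k_0,k_*\in I$. Choose the least $c\in I$ with $w(I\cap[1,c])>w(I)/2$, or any $c\in I$ if $w(I)=0$. The parts $I_-$ and $I_+$ of $I$ strictly to the left and right of $c$ satisfy $w(I_\pm)\le w(I)/2$. Now $G(I)-G(I_-)-G(I_+)$ consists of two sums as in \eqref{e:rect}, with $(I',I'')$ equal to $(I_-,\{c\}\cup I_+)$ and to $(\{c\},I_+)$. By induction on $\#I$,
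\[
|G(I)|\le\frac{2C_2}{1-2^{1-\vartheta}}\,w(I)^\vartheta.
\]
Taking $I=\{1,\dots,N\}$ proves $[\Pi]\lesssim\|\Pi\|$.

\subsection{Necessity}

\begin{lem}\label{l:mp}
Let $X$ be an infinite-dimensional UMD space and $q=q(X)$. For every $N$ there are $x_1,\dots,x_N\in X$ and $y_1,\dots,y_N\in X^*$ such that
\[
y_k(x_k)=1,\qquad\|(x_k)\|_{\Rad}\lesssim N^{1/q},\qquad\|(y_k(x))_k\|_{\ell^q}\le4|x|\quad(x\in X).
\]
\end{lem}

\begin{proof}
As $X$ is $K$-convex, the supremum of the types of $X^*$ is $q'$. The Maurey--Pisier theorem \cite{MP} therefore provides $y_k\in X^*$ such that
\[
\|a\|_{\ell^{q'}}\le\Big|\sum_ka_ky_k\Big|\le2\|a\|_{\ell^{q'}},\qquad a\in\R^N.
\]
The upper bound gives the third assertion by duality. By the lower bound, the Hahn--Banach theorem and reflexivity, for each $\eps\in\{-1,1\}^N$ there is $F(\eps)\in X$ with $|F(\eps)|\le N^{1/q}$ and $\operatorname{Re}y_k(F(\eps))=\eps_k$ for all $k$. Put $x_k'=\E[\eps_kF(\eps)]$. Then $\operatorname{Re}y_k(x_k')=1$, and $K$-convexity gives $\|(x_k')\|_{\Rad}\lesssim N^{1/q}$. Take $x_k=x_k'/y_k(x_k')$.
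\end{proof}

Suppose that \eqref{e:four} fails, say for $A=\{1,2,3,4\}$. With $q_j=q(X_j)$, define $1/a=1/q_1+1/q_2$ and $1/b=1/q_3+1/q_4$. Then $1<a,b<\infty$ and $1/a+1/b\le1$. For $j\le4$, take $x_{j,k}$ and $y_{j,k}$ from Lemma \ref{l:mp}. For $j>4$, take unit vectors $x_j\in X_j$ and $y_j\in X_j^*$ with $y_j(x_j)=1$. Consider the random forms
\[
\Pi_\eps(v)=\sum_{s\ne t}\frac{\eps_s\eps_t'}{t-s}\,y_{1,s}(v_1)y_{2,s}(v_2)y_{3,t}(v_3)y_{4,t}(v_4)\prod_{j>4}y_j(v_j).
\]
The discrete Hilbert transform is bounded on $\ell^a$, and the identity $\ell^b_N\to\ell^{a'}_N$ has norm $N^{1-1/a-1/b}$. Hence $\|\Pi_\eps\|\lesssim N^{1-1/a-1/b}$.

Test $\Pi_\eps$ on the configuration $(\{1,2\},\{3,4\})$, with the sequences $(\eps_kx_{1,k})$, $(x_{2,k})$, $(\eps_l'x_{3,l})$, $(x_{4,l})$ and the vectors $x_j$, $j>4$. This datum has norm $\lesssim N^{1/a+1/b}$. Averaging over the signs keeps only the terms with $s=k$ and $t=l$, so the expected triangular sum equals $\sum_{k<l}1/(l-k)$. By \eqref{e:log}, for large $N$ some choice of signs gives $[\Pi_\eps]\gtrsim\|\Pi_\eps\|\log N>0$.

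Finally, $[\,\cdot\,]$ is a supremum of absolute values of bounded linear functionals on the Banach space of bounded $m$-linear forms. We have shown that it is unbounded on the unit ball. By the uniform boundedness principle, $[\Pi]=\infty$ for some bounded form $\Pi$. \qed

\end{document}
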